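\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\ba}{\mathbf A}
\newcommand{\bi}{\mathbf I}
\newcommand{\bb}{\mathbf B}
\newcommand{\boc}{\mathbf c}
\newcommand{\bod}{\mathbf d}
\newcommand{\bop}{\mathbf p}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\cB}{\mathcal B}
\newcommand{\tr}{\mathrm t}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ch}{ch}
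\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Integral Weyl modules for maximal parabolic subalgebras]{Integral Weyl modules for the maximal parabolic subalgebras of affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study global and local Weyl modules, over the integers, for every maximal parabolic subalgebra of every affine Lie algebra. We construct bases for these modules, determine the highest weight algebra including its nilpotent elements, and give a formula for the dimension of every complex local Weyl module. The dimension and freeness theorems of Chari, Ion and Kus for the hyperspecial current algebra are shown to hold in all characteristics. In the last section we prove that the global Weyl modules are all free if and only if the parabolic subalgebra is special.
\end{abstract}
\maketitle

\section{Introduction}

Weyl modules were introduced by Chari and Pressley \cite{CP01}. For the current algebra of a simple Lie algebra, the global Weyl module $W(\lambda)$ is the universal integrable module with highest weight $\lambda$. It is a right module for a graded commutative algebra $\ba_\lambda$, and its fibers $W(\lambda,\bi)$ at the maximal ideals $\bi$ of $\ba_\lambda$ are the local Weyl modules. By \cite{CP01,CL06,FoL07,N12}, the algebra $\ba_\lambda$ is polynomial and $\dim W(\lambda,\bi)$ does not depend on $\bi$, so that $W(\lambda)$ is free over $\ba_\lambda$.

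Up to the center and the scaling element, a current algebra is a special maximal parabolic subalgebra of an untwisted affine Lie algebra. In type $A_{2n}^{(2)}$ there are two classes of special maximal parabolic subalgebras. For the hyperspecial one, Chari, Ion and Kus \cite{CIK} proved that
\begin{equation}\label{cik}
\dim W(\lambda,\bi)=\prod_{i=1}^n\binom{2n+1}{i}^{\lambda(\alpha_i^\vee)}
\end{equation}
for all $\bi$, and that $W(\lambda)$ is free. Using \cite{FK13}, they also obtained freeness in the other twisted types. The remaining special subalgebra of type $A_{2n}^{(2)}$ was settled by Chihara \cite{Ch19}, with the help of dimension formulas from \cite{FK13,FM17}, and twisted global Demazure modules of higher level were studied in \cite{HY22}. Over $\bc$, freeness is therefore known for all special maximal parabolic subalgebras. It was suggested in \cite{CIK} that there should be a canonical context for results of this kind.

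Less is known when the ground field or the parabolic subalgebra is changed. Local Weyl modules in positive characteristic are treated in \cite{BMM15} for current algebras, and in \cite{BM19} for their fixed points under a diagram automorphism. The hyperspecial algebra is not of this form, and \cite{BM19} excludes characteristic $2$ in type $A_{2n}$. Non-special maximal parabolic subalgebras were studied by Chari, Kus and Odell \cite{CKO}, in the untwisted case and for one particular triangular decomposition. They identified $\ba_\lambda$ \emph{modulo its Jacobson radical} with a Stanley--Reisner ring, and $\ba_\lambda$ itself for certain parabolic subalgebras. For the pair $(B_n,D_n)$ they computed the dimensions of some local Weyl modules and found a global Weyl module that is not free. See also \cite[Section 5.5]{BCKV}.

In this paper we remove the restrictions on the type, the parabolic subalgebra and the triangular decomposition, and we work over $\bz$. Let $\lie p$ be a maximal parabolic subalgebra of an affine Lie algebra, taken without center and scaling element. Its Levi factor $\lie g$ is semisimple, with simple roots $\alpha_1,\dots,\alpha_n$ and cone of dominant weights $P^+$. This cone contains the fundamental weights $\omega_1,\dots,\omega_n$ of the ambient loop algebra, which in general are not those of $\lie g$. The module $W_\bz(\lambda)$ is defined by generators and relations over the Kostant form of $\bu(\lie p)$. The ring $\ba_{\lambda,\bz}$ is a quotient of the $n$-th tensor power $\Lambda$ of the ring of symmetric functions, whose Schur basis $\{s_{\brho}\}$ is indexed by $n$-tuples of partitions $\brho=(\rho^{(1)},\dots,\rho^{(n)})$. Precise definitions are in Sections \ref{prelim} and \ref{reps}.

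The first result involves weights $\nu_{i,r}\in P^+$ that are read off from the fundamental loop modules (Section \ref{nudef}). They satisfy $\nu_{i,0}=0$ and $\nu_{i,r}=\omega_i$ for $r\ge 6$. Section \ref{explicit} gives them in closed form for all $\lie p$ of type $A_{2n}^{(2)}$ and for all the algebras of \cite{CKO}.

\begin{thm}\label{alambda}
Let $\lambda\in P^+$. The ring $\ba_{\lambda,\bz}$ is the quotient of $\Lambda$ by the span of those $s_{\brho}$ for which
$$\lambda-\sum_{i=1}^n\sum_{k\ge1}\nu_{i,\rho^{(i)}_k}\notin P^+,$$
and $\ba_\lambda=\ba_{\lambda,\bz}\otimes\bc$.
\end{thm}

In particular $\ba_\lambda$ need not be reduced. Next, let $\cB_0(\lambda)$ be the set of elements of the affine crystal $B(\infty)$ whose Lusztig datum is supported on the roots of the negative part $\lie p^-$ of $\lie p$, and which satisfy $\varepsilon_j^*\le\lambda(\alpha_j^\vee)$ for $1\le j\le n$. Let $\bi_{\lambda,0}$ denote the augmentation ideal.

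\begin{thm}\label{bases}
Let $\lambda\in P^+$. The modules $W_\bz(\lambda)$ and $W_\bz(\lambda,\bi_{\lambda,0})$ are free over $\bz$, and in each of them the non-zero images of the canonical basis form a basis. For $W_\bz(\lambda,\bi_{\lambda,0})$ this basis is indexed by $\cB_0(\lambda)$. In particular, the graded characters of the global and the graded local Weyl modules are the same over all fields.
\end{thm}

Let $d_i$ be the dimension of the $i$-th fundamental local Weyl module of the loop algebra. In type $A_{2n}^{(2)}$ we have $d_i=\binom{2n+1}{i}$.

\begin{thm}\label{mainthm}
Let $\lambda\in P^+$. The maximal ideals $\bi_{\bpi}$ of $\ba_\lambda$ are indexed by the $n$-tuples $\bpi=(\pi_i)$ of complex polynomials with constant term one such that $\lambda-\mu_{\bpi}\in P^+$, where $\mu_{\bpi}=\sum_i(\deg\pi_i)\omega_i$. We have
$$\dim W(\lambda,\bi_{\bpi})=|\cB_0(\lambda-\mu_{\bpi})|\cdot\prod_{i=1}^n d_i^{\,\deg\pi_i}.$$
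\end{thm}

\begin{thm}\label{freeness}
\leavevmode
\begin{enumerate}
\item[(i)] If $\lie p$ is special then, for all $\lambda\in P^+$, the ring $\ba_{\lambda,\bz}$ is a polynomial ring over $\bz$ and $W_\bz(\lambda)$ is a free $\ba_{\lambda,\bz}$-module of finite rank. For the hyperspecial current algebra, \eqref{cik} holds for every local Weyl module over every field, including fields of characteristic $2$.
\item[(ii)] If $\lie p$ is not special and $\lambda(\alpha_j^\vee)\ge 36$ for $1\le j\le n$, then $\dim W(\lambda,\bi)$ depends on $\bi$, and $W(\lambda)$ is not a free $\ba_\lambda$-module.
\end{enumerate}
\end{thm}

Thus freeness characterizes the special parabolic subalgebras. The known freeness theorems over $\bc$ are an input for Theorem \ref{freeness}(i), and we do not reprove them. For non-special $\lie p$, the non-graded local Weyl modules are treated only over $\bc$, and we do not claim a product formula for $|\cB_0(\lambda)|$.

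The use of canonical bases in this subject goes back to the work of Kashiwara and of Beck and Nakajima on extremal weight modules \cite{Ka02,BN04}; see \cite{Kat21} for integral forms in the untwisted case. Here $\lambda$ need not be an integral weight of the loop algebra, so we work directly with the defining ideals, using the PBW bases of \cite{BN04,MT18}. The main new step is Proposition \ref{additive}, which shows that $\varepsilon_j^*$ is additive over the rows of a purely imaginary Lusztig datum. That statement was suggested by the simply laced model of \cite{BKT14}, where rows correspond to direct summands of modules over a preprojective algebra. Our proof uses symmetric functions and is the same in all types.

\section{Preliminaries}\label{prelim}

\subsection{}
We write $\bz_+$ for the non-negative integers and $x^{(k)}=x^k/k!$. Our references for affine Lie algebras and symmetric functions are \cite{K90} and \cite{M95}. The length and the transpose of a partition $\rho$ are $\ell(\rho)$ and $\rho^\tr$.

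Let $\dot{\lie g}=\dot{\lie n}^-\oplus\dot{\lie h}\oplus\dot{\lie n}^+$ be a complex simple Lie algebra, $\sigma$ a diagram automorphism of order $m\in\{1,2,3\}$, and $\zeta$ a primitive $m$-th root of unity. The derived algebra of the corresponding affine Lie algebra, modulo its center, is
$$\lie L=\{x(t)\in\dot{\lie g}[t,t^{-1}]:\sigma x(t)=x(\zeta t)\}=\lie L^-\oplus\lie L^0\oplus\lie L^+,$$
the decomposition being inherited from $\dot{\lie g}$. It is a Lie algebra over $\bc[z,z^{-1}]$, where $z=t^m$.

Let $\lie h=\dot{\lie h}^\sigma$ and $n=\dim\lie h$. The non-zero weights of $\lie h$ in $\lie L$ form a root system $\Phi$ with Weyl group $W_\Phi$, and the weights in $\lie L^+$ form a positive system $\Phi^+$. The system $\Phi$ is of type $BC_n$ for $A_{2n}^{(2)}$ and is reduced otherwise. We fix a generic real linear form $\xi$ on the real span of $\Phi$ that is positive on $\Phi^+$. Affine roots are written $\beta=\bar\beta+s\delta$, where $\bar\beta$ is the $\lie h$-weight and $s$ is the degree in $t$.

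Choose representatives $1,\dots,n$ for the $\sigma$-orbits of nodes of $\dot{\lie g}$. Let $r_i$ be the order of the stabilizer of $i$ in $\langle\sigma\rangle$, let $\dot\omega_i$ be the fundamental weight of $\dot{\lie g}$, and put $\omega_i=\dot\omega_i|_{\lie h}$. The $\omega_i$ are the fundamental weights of $\Phi$; in type $BC_n$ this means $\omega_i=\epsilon_1+\dots+\epsilon_i$. For $\alpha\in\Phi^+$ we have $\omega_i(\alpha^\vee)\in\{0,1,\dots,6\}$.

\subsection{}
Let $\{\beta_0,\dots,\beta_n\}$ be any conjugate of the standard basis of the affine root system under the affine Weyl group, \emph{numbered arbitrarily}. Fix Chevalley generators $x_{\pm\beta_j}$ and put $y_j=x_{\beta_j}$. The Tits lifts of the simple reflections then provide root vectors $x_\beta$, unique up to sign, for all real roots $\beta$. Define the subalgebras
$$\lie g=\langle x_{\pm\beta_1},\dots,x_{\pm\beta_n}\rangle,\qquad \lie u=\langle y_0,\dots,y_n\rangle,\qquad \lie p=\lie g+\lie u$$
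of $\lie L$. Up to the center and the scaling element, every maximal parabolic subalgebra is isomorphic to such a $\lie p$. The algebra $\lie g$ is semisimple with Cartan subalgebra $\lie h$. Its Weyl group $W$ is a subgroup of $W_\Phi$, and $\lie p$ is \emph{special} if $W=W_\Phi$.

The reflections in $\beta_1,\dots,\beta_n$ preserve $\lie p$. We can therefore assume that
$$\alpha_j:=-\bar\beta_j\in\Phi^+,\qquad 1\le j\le n.$$
We take the $\alpha_j$ as simple roots of $\lie g$, so that $y_1,\dots,y_n$ are lowering operators. Let $P$ and $P^+$ be the sets of integral and dominant integral weights of $\lie g$; then $\omega_i\in P^+$. Put $\lie p^\pm=\lie p\cap\lie L^\pm$, $\lie u^+=\lie u\cap\lie L^+$, $\lie n^+=\lie g\cap\lie L^+$ and $\lie h_+=\lie u\cap\lie L^0$. Then
$$\lie u=\lie p^-\oplus\lie h_+\oplus\lie u^+,\qquad \lie p=\lie u\oplus\lie h\oplus\lie n^+,\qquad\lie p^+=\lie u^+\oplus\lie n^+.$$
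The coefficient of $\beta_0$ defines a $\bz_+$-grading on $\lie p$ with $\lie p[0]=\lie g$. Moreover, $\lie p$ is a finitely generated $\bc[z]$-module and $\lie L=\lie p[z^{-1}]$.

\begin{rem}
If $\lie p$ is special, then $\Phi^+$ is determined by the $\alpha_j$ and the triangular decomposition is the usual one. A non-special $\lie p$ can have several inequivalent positions relative to $\lie L^+$, and we allow all of them.
\end{rem}

\subsection{}\label{sym}
Let $z_i=\kappa_it^{r_i}$, where the normalizing constants $\kappa_i\in\bc^\times$ will be fixed in Theorem \ref{canonical}. For $1\le i\le n$ and $k\in\bz$ there is a unique $p_{i,k}\in\lie L^0$ with
$$\dot\omega_{l}(p_{i,k})=\delta_{i,l}\,z_i^k,\qquad 1\le l\le n.$$
The $p_{i,k}$ with $k\ge1$ form a basis of $\lie h_+$. We regard them as the power sums in $n$ alphabets. This identifies the Hopf algebra $\bu(\lie h_+)$ with $\Lambda\otimes\bc$, where $\Lambda$ is the $n$-th tensor power of the ring of symmetric functions over $\bz$. We write $e_{i,k}$ and $h_{i,k}$ for the elementary and complete symmetric functions in the $i$-th alphabet, $s_{\brho}=s_{\rho^{(1)}}\otimes\dots\otimes s_{\rho^{(n)}}$ for the Schur basis, and $\Lambda_+$ for the augmentation ideal.

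\subsection{}
Let $\bu_\bz(\lie u)$ be the subring of $\bu(\lie u)$ generated by the $y_j^{(k)}$. The canonical basis of one half of the quantum affine algebra specializes at $q=1$ to a $\bz$-basis $\bb$ of $\bu_\bz(\lie u)$, indexed by the crystal $B(\infty)$. The signs of its elements will not matter.

Order the real roots of $\lie u$, together with $\delta$, by the slope $\xi(\bar\beta)/\hgt\beta$. This is a convex order of the form
$$\gamma_1\prec\gamma_2\prec\dots\prec\delta\prec\dots\prec\gamma_2'\prec\gamma_1',$$
where the $\gamma_k$ are the roots of $\lie p^-$ and the $\gamma'_k$ are those of $\lie u^+$. A \emph{Lusztig datum} is a triple $\boc=(\boc_-,\brho,\boc_+)$, where $\boc_-=(a_1,a_2,\dots)$ and $\boc_+=(a'_1,a'_2,\dots)$ are finitely supported sequences in $\bz_+$ and $\brho$ is an $n$-tuple of partitions. It is \emph{supported on $\lie p^-$} if $\brho=\emptyset$ and $\boc_+=0$. Set
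$$L(\boc)=\big(x_{\gamma_1}^{(a_1)}x_{\gamma_2}^{(a_2)}\cdots\big)\,s_{\brho}\,\big(\cdots x_{\gamma_2'}^{(a_2')}x_{\gamma_1'}^{(a_1')}\big).$$
The following collects the known results that we need, specialized at $q=1$.

\begin{thm}\label{canonical}
For suitable $\kappa_i$, and after changing signs in $\bb$, the following hold.
\begin{enumerate}
\item[(i)] For $r\ge0$, the left ideal $\sum_{k\ge r}\bu_\bz(\lie u)y_j^{(k)}$ is spanned by $\{b\in\bb:\varepsilon_j^*(b)\ge r\}$.
\item[(ii)] There is a bijection $\boc\mapsto b(\boc)$ from Lusztig data to $\bb$ such that $b(\boc)\in L(\boc)+\sum_{\bod}\bz L(\bod)$. Here $\bod$ runs over the data of the same weight as $\boc$ with $\bod_-\ge\boc_-$ and $\bod_+\ge\boc_+$ lexicographically, at least one inequality being strict.
\item[(iii)] If $L(\bod)$ occurs in $b(\boc)$ and $\bod$ is supported on $\lie p^-$, then $\boc$ is supported on $\lie p^-$.
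\end{enumerate}
\end{thm}

Part (i), which can be taken as the definition of $\varepsilon_j^*$, is due to Kashiwara and Lusztig; see \cite[Sections 14.3--14.4]{Lu93}. Part (ii) is \cite[Theorem 3.13]{BN04}, extended to arbitrary convex orders in \cite[Section 4]{MT18}. In these references the middle factor of $L(\boc)$ is a product of Jacobi--Trudi determinants, whose entries are obtained from the imaginary root vectors by a $q$-analogue of Newton's identities. At $q=1$ the corresponding power sums are the $p_{i,k}$ for suitable $\kappa_i$, up to a sign independent of $k$. Such a sign only transposes partitions and changes the signs of Schur functions. Part (iii) is the dual form of \cite[Theorem 4.25]{Ki12}. By that theorem the span of the quantum PBW monomials in $\gamma_1,\dots,\gamma_N$ is spanned by dual canonical basis elements. Its orthogonal complement, which is the span of the remaining PBW monomials, is therefore spanned by canonical basis elements.

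\section{Representations of the parabolic subalgebra}\label{reps}

\subsection{}
For $\lambda\in P^+$, the global Weyl module $W(\lambda)$ is the $\lie p$-module with one generator $w_\lambda$, of grade zero, and the relations
$$\lie p^+w_\lambda=0,\qquad hw_\lambda=\lambda(h)w_\lambda\quad(h\in\lie h),\qquad y_j^{\lambda(\alpha_j^\vee)+1}w_\lambda=0\quad(1\le j\le n).$$
It is a sum of finite-dimensional $\lie g$-modules. As in \cite{CIK,CKO}, the rule $(uw_\lambda)a=uaw_\lambda$ defines a right action of $\bu(\lie h_+)$, which factors through $\ba_\lambda=\bu(\lie h_+)/\Ann(w_\lambda)$. The local Weyl module at a maximal ideal $\bi$ is $W(\lambda,\bi)=W(\lambda)/W(\lambda)\bi$.

Let $\bu_\bz(\lie p)$ be the ring generated by $\bu_\bz(\lie u)$ and the Kostant form of $\bu(\lie g)$. It equals $\bu_\bz(\lie u)\bu_\bz(\lie h)\bu_\bz(\lie n^+)$. Let $W_\bz(\lambda)$ be the $\bu_\bz(\lie p)$-module with generator $w_\lambda$ and relations
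$$x_\beta^{(k)}w_\lambda=0,\qquad \binom{\alpha_j^\vee}{k}w_\lambda=\binom{\lambda(\alpha_j^\vee)}{k}w_\lambda,\qquad y_j^{(\lambda(\alpha_j^\vee)+k)}w_\lambda=0,$$
for all $k\ge1$, $1\le j\le n$, and all roots $\beta$ of $\lie p^+$. Imposing also $\Lambda_+w_\lambda=0$ gives $W_\bz(\lambda,\bi_{\lambda,0})$. Let $\ba_{\lambda,\bz}$ be the image of $\Lambda$ in $\ba_\lambda$.

We show below that $W_\bz(\lambda)$ embeds in $W(\lambda)$, so that it is a right $\ba_{\lambda,\bz}$-module. The global Weyl module over a field $\Bbbk$ is $W_\bz(\lambda)\otimes\Bbbk$. The local Weyl modules over $\Bbbk$ are the modules $W_\bz(\lambda)\otimes_{\ba_{\lambda,\bz}}\Bbbk$ attached to the ring homomorphisms $\ba_{\lambda,\bz}\to\Bbbk$.

\subsection{}\label{present}
The link with Theorem \ref{canonical} is the following presentation.

\begin{lem}
The map $\bu(\lie u)\to W(\lambda)$, $u\mapsto uw_\lambda$, is surjective with kernel
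$$\bu(\lie u)\lie u^++\sum_{j=1}^n\bu(\lie u)y_j^{\lambda(\alpha_j^\vee)+1}.$$
\end{lem}

\begin{proof}
Let $M$ be the $\lie p$-module induced from the character $\lambda$ of $\lie h\oplus\lie p^+$, with generator $v$. By the PBW theorem, $M\cong\bu(\lie u)/\bu(\lie u)\lie u^+$. The weight vector $y_j^{\lambda(\alpha_j^\vee)+1}v$ is killed by $\lie n^+$. Since $\lie p=\lie u\oplus\lie h\oplus\lie n^+$, it generates the same submodule under $\lie p$ as under $\lie u$.
\end{proof}

\subsection{}\label{basisprop}
Define
\begin{align*}
\cB(\lambda)&=\{\boc:\ \boc_+=0,\ \ \varepsilon_j^*(b(\boc))\le\lambda(\alpha_j^\vee)\text{ for }1\le j\le n\},\\
\cB_0(\lambda)&=\{\boc\in\cB(\lambda):\ \boc\text{ is supported on }\lie p^-\}.
\end{align*}
The next statement contains Theorem \ref{bases}.

\begin{prop}
The elements $b(\boc)w_\lambda$, $\boc\in\cB(\lambda)$, form a $\bz$-basis of $W_\bz(\lambda)$ and a $\bc$-basis of $W(\lambda)$, and $b(\boc)w_\lambda=0$ for all other $\boc$. The same holds for $W_\bz(\lambda,\bi_{\lambda,0})$ and $W(\lambda,\bi_{\lambda,0})$, with $\cB_0(\lambda)$ in place of $\cB(\lambda)$.
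\end{prop}

\begin{proof}
By Theorem \ref{canonical}(ii), the $L(\boc)$ form a basis of $\bu_\bz(\lie u)$. Let $K^+$ be the $\bz$-span of those with $\boc_+\neq0$, and $K^0$ the $\bz$-span of those with $\boc$ not supported on $\lie p^-$. By the PBW theorem,
$$K^+\otimes\bc=\bu(\lie u)\lie u^+,\qquad K^0\otimes\bc=\bu(\lie u)(\lie h_+\oplus\lie u^+).$$
Theorem \ref{canonical}(ii) gives $b(\boc)\in K^+$ when $\boc_+\ne0$, and by unitriangularity these elements span $K^+$. In the same way, by Theorem \ref{canonical}(iii), $K^0$ is spanned by the $b(\boc)$ with $\boc$ not supported on $\lie p^-$. With Theorem \ref{canonical}(i) we conclude that
$$K_\lambda=K^++\sum_{j=1}^n\ \sum_{k>\lambda(\alpha_j^\vee)}\bu_\bz(\lie u)y_j^{(k)}$$
is spanned by the $b(\boc)$ with $\boc\notin\cB(\lambda)$. Since $K_\lambda$ kills the generator of $W_\bz(\lambda)=\bu_\bz(\lie u)w_\lambda$, we have maps
$$\bu_\bz(\lie u)/K_\lambda\twoheadrightarrow W_\bz(\lambda)\to W(\lambda).$$
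The first module is free on $\cB(\lambda)$, and by Lemma \ref{present} the composition identifies its complexification with $W(\lambda)$. Hence the first map is bijective and the second is injective. For the local modules, replace $K^+$ by $K^0$.
\end{proof}

By unitriangularity, the monomials $L(\boc)w_\lambda$ with $\boc\in\cB(\lambda)$, respectively $\boc\in\cB_0(\lambda)$, are bases as well.

\section{The algebra \texorpdfstring{$\ba_\lambda$}{A-lambda}}

\subsection{}\label{degree}
This section is devoted to Theorem \ref{alambda}. We first describe $\Ann(w_\lambda)$ by means of $n$ degree functions on $\Lambda$. We then evaluate these on the complete symmetric functions, and finally on all Schur functions.

Let $\mathcal O$ be the dual of $\bu(\lie u)$, graded by the affine root lattice. It is a polynomial algebra, since $\bu(\lie u)\cong S(\lie u)$ as coalgebras. For $1\le j\le n$, the formula $(\partial_j\phi)(u)=\phi(uy_j)$ defines a locally nilpotent derivation of $\mathcal O$. The projection
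$$\bop:\bu(\lie u)\to\bu(\lie h_+)\quad\text{along}\quad\lie p^-\bu(\lie u)+\bu(\lie u)\lie u^+$$
is a map of coalgebras. The Hall inner product makes $\Lambda$ a self-dual Hopf algebra, so $f\mapsto\widehat f=\langle f,\bop(\,\cdot\,)\rangle$ is an embedding of rings $\Lambda\to\mathcal O$. For $f\ne0$ put
$$\deg_jf=\max\{k:\partial_j^k\widehat f\ne0\}.$$

\begin{lem}
\leavevmode
\begin{enumerate}
\item[(i)] We have $\deg_j(fg)=\deg_jf+\deg_jg$.
\item[(ii)] The number $\deg_jf$ is the maximum of $\deg_js_{\brho}$ over the $s_{\brho}$ that occur in $f$.
\item[(iii)] The ideal $\Ann(w_\lambda)$ is spanned by the $s_{\brho}$ with $\deg_js_{\brho}>\lambda(\alpha_j^\vee)$ for some $j$.
\item[(iv)] If $\rho^{(i)}\subseteq\tau^{(i)}$ for all $i$, then $\deg_js_{\brho}\le\deg_js_{\boldsymbol\tau}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the Leibniz rule, as $\mathcal O$ is a domain of characteristic zero.

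Write $b_{\brho}=b(0,\brho,0)$. A datum $\bod$ of $\lie h$-weight zero with $\bod_+=0$ also has $\bod_-=0$. Theorem \ref{canonical}(ii) therefore gives
\begin{equation}\label{bs}
b_{\brho}\in s_{\brho}+K^+.
\end{equation}
Any other element of $\bb$ either lies in $K^+$ or has non-zero $\lie h$-weight, and so is killed by $\bop$. Thus $\widehat s_{\brho}$ is the element of the basis dual to $\bb$ that corresponds to $b_{\brho}$. By Theorem \ref{canonical}(i), $\ker\partial_j^k$ is spanned by the duals of the $b\in\bb$ with $\varepsilon_j^*(b)<k$. This proves (ii) and shows that $\deg_js_{\brho}=\varepsilon_j^*(b_{\brho})$. By \eqref{bs} we have $s_{\brho}w_\lambda=b_{\brho}w_\lambda$, so (iii) follows from Proposition \ref{basisprop}.

For (iv), define $\lambda$ by $\lambda(\alpha_j^\vee)=\deg_js_{\boldsymbol\tau}$ for all $j$, so that $s_{\boldsymbol\tau}\notin\Ann(w_\lambda)$. By the Pieri rule, an ideal that is spanned by Schur functions and contains $s_{\brho}$ also contains $s_{\boldsymbol\tau}$. Hence $s_{\brho}\notin\Ann(w_\lambda)$, which is the claim.
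\end{proof}

\subsection{}\label{nudef}
Let $v_i$ be a highest weight vector of the irreducible $\dot{\lie g}$-module $\dot V(\dot\omega_i)$. We regard it as a vector in the $\lie L$-module $V_i=\dot V(\dot\omega_i)[t,t^{-1}]$.

\begin{defn}
For $r\in\bz_+$, the weight $\nu_{i,r}\in P^+$ is given by
$$\nu_{i,r}(\alpha_j^\vee)=\max\{k\in\bz_+:\ z_i^rv_i\in\bu(\lie u)\,y_j^kv_i\},\qquad 1\le j\le n.$$
\end{defn}

The set on the right contains $0$, because $p_{i,1}v_i=z_iv_i$. It is bounded by $\omega_i(\alpha_j^\vee)$, which is the largest $k$ with $y_j^kv_i\ne0$. Clearly $\nu_{i,0}=0$.

\begin{lem}
We have $\deg_jh_{i,r}=\nu_{i,r}(\alpha_j^\vee)$. The numbers
$$\eta_r=(\nu_{i,r}-\nu_{i,r-1})(\alpha_j^\vee),\qquad r\ge1,$$
form a partition of $\omega_i(\alpha_j^\vee)$. In particular, $\nu_{i,r}=\omega_i$ for $r\ge6$.
\end{lem}

\begin{proof}
The $\lie h$-weight space of $V_i$ of weight $\omega_i$ is $\bc[t,t^{-1}]v_i$. For $u\in\bu(\lie u)$, the component of $uv_i$ in this space is $\bop(u)v_i$. An element of $\bu(\lie h_+)$ acts on $v_i$ by its value when the $i$-th alphabet is $\{z_i\}$ and the others are empty. By the Cauchy identity,
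$$\bop(u)v_i=\sum_{r\ge0}\widehat h_{i,r}(u)\,z_i^rv_i.$$
The space $\bu(\lie u)y_j^kv_i$ is graded by $\lie h$-weight and by degree in $t$. It therefore contains $z_i^rv_i$ exactly when $\partial_j^k\widehat h_{i,r}\ne0$, which proves the first assertion.

Lemma \ref{degree}(iv) gives $\eta_r\ge0$. Since $h_r^2=h_{r-1}h_{r+1}+s_{(r,r)}$, every Schur function occurring in $h_{r-1}h_{r+1}$ occurs in $h_r^2$. Hence $\eta_r\ge\eta_{r+1}$ by Lemma \ref{degree}(i),(ii). Finally, let $a=\omega_i(\alpha_j^\vee)$. Evaluation at $t=1$ maps $\lie u$ onto $\dot{\lie g}$, and maps the homogeneous vector $y_j^av_i$ to a non-zero vector of the irreducible module $\dot V(\dot\omega_i)$. So $\bop(uy_j^a)v_i\ne0$ for some $u$, and $\nu_{i,r}(\alpha_j^\vee)=a$ for some $r$. Thus $\sum_r\eta_r=a$.
\end{proof}

\subsection{}\label{additive}
We come to the central point of the argument.

\begin{prop}
For all $\brho$ and $1\le j\le n$, we have $\deg_js_{\brho}=\sum_{i,k}\nu_{i,\rho_k^{(i)}}(\alpha_j^\vee)$.
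\end{prop}

\begin{proof}
By Lemma \ref{degree}(i) we may fix $i$ and work in the $i$-th alphabet. For a partition $\rho$, let $h_\rho=\prod_kh_{i,\rho_k}$ and
$$F(\rho)=\deg_jh_\rho=\sum_k\nu_{i,\rho_k}(\alpha_j^\vee)=\sum_r\eta_r\rho^\tr_r.$$
As $s_\rho$ occurs in $h_\rho$, we have $\deg_js_\rho\le F(\rho)$. We must prove the reverse inequality.

Assume first that
\begin{equation}\label{block}
\rho^\tr_r=\rho^\tr_{r+1}\quad\text{whenever}\quad\eta_r=\eta_{r+1}.
\end{equation}
By Lemma \ref{degree}(ii), some $s_\tau$ occurring in $h_\rho$ has $\deg_js_\tau=F(\rho)$. In particular $F(\tau)\ge F(\rho)$. Since $\tau$ dominates $\rho$, the numbers $D_r=\sum_{s\le r}(\rho_s^\tr-\tau_s^\tr)$ are non-negative, and they vanish for $r=0$ and for large $r$. Summation by parts gives
$$0\ge F(\rho)-F(\tau)=\sum_{r\ge1}(\eta_r-\eta_{r+1})D_r.$$
So if $D_r>0$, then $\eta_r=\eta_{r+1}$, and \eqref{block} yields
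$$D_{r+1}-2D_r+D_{r-1}=\tau_r^\tr-\tau_{r+1}^\tr\ge0.$$
If $D$ were not identically zero, this would fail at the last index where $D$ attains its maximum. Hence $\tau=\rho$ and $\deg_js_\rho=F(\rho)$.

Now let $\rho$ be arbitrary, and let $R$ be the number of non-zero $\eta_r$. If $R=0$ there is nothing to prove. Deleting the columns of $\rho$ beyond the $R$-th does not change $F(\rho)$, and by Lemma \ref{degree}(iv) it does not increase $\deg_js_\rho$. We may thus assume that $\rho^\tr$ is the highest weight of an irreducible polynomial $GL_R$-module $E$.

Let $Q\subseteq GL_R$ be the standard parabolic subgroup whose Levi factor is the centralizer of the matrix $\eta=\operatorname{diag}(\eta_1,\dots,\eta_R)\in\lie{gl}_R$. Let $E'\subseteq E$ be the $Q$-submodule generated by a highest weight vector, and let $N=\dim E'$. The element $\eta$ acts on $E'$ by the scalar $F(\rho)$. The line $\bigwedge^NE'\subseteq E^{\otimes N}$ is stable under $Q$. Its weight, say $\tau^\tr$, is therefore both a highest weight of $E^{\otimes N}$ and a character of $Q$. The second property means that $\tau$ satisfies \eqref{block}, and the action of $\eta$ shows that $F(\tau)=NF(\rho)$. The first property means that $s_{\tau^\tr}$ occurs in $s_{\rho^\tr}^N$, and hence that $s_\tau$ occurs in $s_\rho^N$. By Lemma \ref{degree}(i),(ii) and the case already treated,
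$$N\deg_js_\rho\ge\deg_js_\tau=F(\tau)=NF(\rho).$$
This completes the proof.
\end{proof}

Theorem \ref{alambda} follows from this proposition and Lemma \ref{degree}(iii).

\subsection{}\label{radical}
Let $J_\lambda$ be the ideal of $\Lambda$ generated by the square-free monomials
$$e_{1,k_1}\cdots e_{n,k_n},\qquad k_i\in\bz_+,\quad\lambda-\sum_ik_i\omega_i\notin P^+.$$
For the algebras considered in \cite{CKO}, the first assertion below is Theorem 1 of that paper.

\begin{cor}
The radical of $\Ann(w_\lambda)$ is $J_\lambda\otimes\bc$. If $\nu_{i,1}=\omega_i$ for all $i$, then $\ba_{\lambda,\bz}=\Lambda/J_\lambda$.
\end{cor}

\begin{proof}
In one alphabet, the ideal generated by the $e_r$ with $r\ge k$ is spanned by the $s_\rho$ with $\ell(\rho)\ge k$. Hence $J_\lambda$ is spanned by the $s_{\brho}$ with $\lambda-\sum_i\ell(\rho^{(i)})\omega_i\notin P^+$. Since $\omega_i-\nu_{i,r}\in P^+$, Theorem \ref{alambda} shows that $\Lambda\cap\Ann(w_\lambda)\subseteq J_\lambda$, with equality if $\nu_{i,1}=\omega_i$ for all $i$.

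The ideal $J_\lambda\otimes\bc$ is radical, so it remains to show that its generators are nilpotent in $\ba_\lambda$. If $s_{\brho}$ occurs in $(e_{1,k_1}\cdots e_{n,k_n})^6$, then $\rho^{(i)}$ is a partition of $6k_i$ with parts at most $6$. Lemma \ref{nudef} gives $\nu_{i,r}(\alpha_j^\vee)\ge\frac r6\omega_i(\alpha_j^\vee)$ for $r\le6$. Hence $\deg_js_{\brho}\ge\sum_ik_i\omega_i(\alpha_j^\vee)$ for all $j$, and the sixth power of each generator lies in $\Ann(w_\lambda)$.
\end{proof}

\subsection{}\label{explicit}
We now compute the weights $\nu_{i,r}$ in the cases mentioned in the introduction.

\begin{prop}
\leavevmode
\begin{enumerate}
\item[(i)] If $\lie p$ is special, or if $\lie L$ is of type $A_{2n}^{(2)}$, then $\nu_{i,r}=\omega_i$ for all $r\ge1$. Hence $\ba_{\lambda,\bz}$ is the Stanley--Reisner ring $\Lambda/J_\lambda$.
\item[(ii)] If $m=1$ and $\beta_j$ has coefficient one in $\delta$, then $\nu_{i,r}(\alpha_j^\vee)=\min\{r,\omega_i(\alpha_j^\vee)\}$.
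\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{nudef}, in (i) we only need to consider $r=1$ and the pairs $i,j$ with $\omega_i(\alpha_j^\vee)\ge2$. There are no such pairs if $\lie p$ is special and $\Phi$ is reduced. In type $A_{2n}^{(2)}$, the roots of $\lie g$ form a system $B_k\times C_{n-k}$ on complementary sets of coordinates. So $\alpha_j$ has the form $\epsilon_p-\epsilon_q$, $2\epsilon_p$ or $\epsilon_p$. The only case to consider is $\alpha_j=\epsilon_p$ with $p\le i$, where $\omega_i(\alpha_j^\vee)=2$. Then $\beta=\delta-2\beta_j$ is a real root, and it is a root of $\lie u$ because its $\beta_0$-coefficient is positive. The non-zero vector $y_j^2v_i$ has weight $\omega_i-2\epsilon_p$, which takes the value $-1$ on the coroot of $\bar\beta=2\epsilon_p$. Therefore $x_\beta y_j^2v_i$ is a non-zero multiple of $z_iv_i$, and $\nu_{i,1}(\alpha_j^\vee)=2$.

In (ii), if $z_iv_i\in\bu(\lie u)y_j^kv_i$ then $\delta-k\beta_j\in\sum_l\bz_+\beta_l$, so $k\le1$. Thus $\eta_1\le1$, and Lemma \ref{nudef} gives the result.
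\end{proof}

\begin{rem}
In the setting of \cite{CKO} we have $m=1$. The simple roots of $\lie g$ are $n-1$ simple roots $\alpha_i$ of $\Phi$, say those with $i<n$, and one further root $\alpha_n$, which corresponds to the affine node. So $\ba_\lambda$ has as a basis the $s_{\brho}$ with
$$\ell(\rho^{(i)})\le\lambda(\alpha_i^\vee)\quad(i<n),\qquad\sum_{i,k}\min\{\rho_k^{(i)},\omega_i(\alpha_n^\vee)\}\le\lambda(\alpha_n^\vee).$$
For example, let $\Phi=D_4$ and $\lie g=\lie{sl}_2^{\oplus4}$. Then $\alpha_n$ is the highest root $\theta$, and $\ba_{\theta/2}\cong\bc[x]/(x^2)$. The statement in the introduction of \cite{CKO} that a finite-dimensional $\ba_\lambda$ has dimension one should therefore be read modulo the Jacobson radical.
\end{rem}

\section{Global and local Weyl modules}

\subsection{}\label{fingen}
In this section we work over $\bc$ and prove Theorem \ref{mainthm}. The arguments adapt those of \cite{CP01,CIK,CKO}. We begin with finiteness.

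\begin{prop}
The $\ba_\lambda$-module $W(\lambda)$ is finitely generated. In particular, local Weyl modules are finite-dimensional and $\cB_0(\lambda)$ is finite.
\end{prop}

\begin{proof}
The weights of $W(\lambda)$ form a $W$-stable subset of $\lambda-\bz_+\Phi^+$. For a weight $\mu$ we have $\sum_{w\in W}w\mu=0$, and hence $\xi(\mu)\ge-(|W|-1)\xi(\lambda)$. So there are finitely many weights.

As a $\bc[z]$-module, $\lie p^-$ is generated by the finitely many $x_\beta\in\lie p^-$ with $z^{-1}x_\beta\notin\lie p$. For such $\beta$ we have $zx_{-\beta}\in\lie p^+$. Garland's identity for the loop algebra of $\lie{sl}_2$ \cite{G78} gives
$$(zx_{-\beta})^{(r)}x_\beta^{(r+1)}w_\lambda\in\pm(z^rx_\beta)w_\lambda+\sum_{0\le k<r}(z^kx_\beta)w_\lambda\ba_\lambda.$$
The left side vanishes for large $r$. Hence there is a finite-dimensional subspace $X\subseteq\lie p^-$ with $\lie p^-w_\lambda\subseteq Xw_\lambda\ba_\lambda$.

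Let $F_k$ be the $\ba_\lambda$-span of the vectors obtained by applying at most $k$ elements of $\lie p^-$ to $w_\lambda$. Modulo $F_{k-1}$ these elements commute, so each in turn can be moved next to $w_\lambda$. Thus $F_k=F_{k-1}+X^kw_\lambda\ba_\lambda$. As there are finitely many weights, $F_k=W(\lambda)$ for large $k$.
\end{proof}

\subsection{}
Let $\bpi=(\pi_1,\dots,\pi_n)$, where $\pi_i(u)=\prod_s(1-a_{i,s}u)$ with $a_{i,s}\in\bc^\times$. The next theorem is proved in \cite{CP01,CL06,FoL07,N12} for $m=1$, and is extended to the twisted loop algebras in \cite{CFS08}. Characters are taken with respect to $\lie h$.

\begin{thm}\label{loop}
There is a finite-dimensional $\lie L$-module $W_{\lie L}(\bpi)$, generated by a vector $v$ of weight $\mu_{\bpi}$ with $\lie L^+v=0$ and $p_{i,k}v=\sum_sa_{i,s}^kv$ for all $k\in\bz$, such that the following hold.
\begin{enumerate}
\item[(i)] A finite-dimensional $\lie L$-module generated by an $\lie L^0$-eigenvector $w$ with $\lie L^+w=0$ is a quotient of some $W_{\lie L}(\bpi)$, by a map sending $v$ to $w$.
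\item[(ii)] We have $\ch W_{\lie L}(\bpi)=\prod_i\chi_i^{\deg\pi_i}$, where $\chi_i$ is a $W_\Phi$-invariant character with highest term $e^{\omega_i}$. In type $A_{2n}^{(2)}$ it is the character of $\bigwedge^i\bc^{2n+1}$.
\end{enumerate}
\end{thm}

The number $d_i$ of the introduction is the dimension of $\chi_i$. By Corollary \ref{radical}, the maximal ideals of $\ba_\lambda$ are exactly the kernels $\bi_{\bpi}$ of the homomorphisms given by
$$\sum_k(-1)^ke_{i,k}u^k\mapsto\pi_i(u),\qquad\text{or equivalently}\qquad p_{i,k}\mapsto\sum_sa_{i,s}^k,$$
for the $\bpi$ with $\lambda-\mu_{\bpi}\in P^+$.

\subsection{}\label{factor}
Theorem \ref{mainthm} now follows from Proposition \ref{basisprop}, Theorem \ref{loop}(ii) and the following decomposition.

\begin{prop}
If $\lambda'=\lambda-\mu_{\bpi}\in P^+$, then $W(\lambda,\bi_{\bpi})\cong W(\lambda',\bi_{\lambda',0})\otimes W_{\lie L}(\bpi)$ as $\lie p$-modules.
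\end{prop}

\begin{proof}
Let $\lie i$ be the kernel of a finite-dimensional representation of $\lie p$. The ideal $[\lie i,\lie p]\subseteq\lie i$ is non-zero, and it is a $\bc[z]$-submodule because $z[x,y]=[x,zy]$. The Lie algebra $\lie p\otimes_{\bc[z]}\bc(z)$ is simple, being a form of $\dot{\lie g}$. Hence $\lie i\supseteq z^Nf\lie p$ for some $N$ and some $f\in\bc[z]$ with $f(0)\ne0$. In the same way, a finite-dimensional $\lie L$-module is killed by $f\lie L$ for some such $f$. The Chinese remainder theorem gives an isomorphism
\begin{equation}\label{crt}
\lie p/z^Nf\lie p\cong\lie p/z^N\lie p\ \oplus\ \lie L/f\lie L
\end{equation}
that respects the triangular decompositions.

Apply this to $V=W(\lambda,\bi_{\bpi})$, with generator $w$. Let $V'$ and $V''$ be the subspaces generated from $w$ by the two summands of \eqref{crt}. Then $V$ is a quotient of $V'\otimes V''$. By Theorem \ref{loop}(i), $V''$ is a quotient of some $W_{\lie L}(\bpi')$. For large $k$, the element $p_{i,k}$ has zero component in the first summand. So the $k$-th power sums of the inverse roots of $\pi_i$ and $\pi_i'$ agree for all large $k$, and $\bpi'=\bpi$. It follows that, in the $\lie p$-module $V'$, the vector $w$ has weight $\lambda'$ and is killed by $\lie h_+\oplus\lie p^+$. Being finite-dimensional, $V'$ is a quotient of $W(\lambda',\bi_{\lambda',0})$. Thus $V$ is a quotient of the tensor product in the statement.

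Conversely, $W(\lambda',\bi_{\lambda',0})$ is graded and finite-dimensional, so it is killed by some $z^N\lie p$, while $W_{\lie L}(\bpi)$ is killed by some $f\lie L$. By \eqref{crt}, their tensor product is generated under $\lie p$ by $w_{\lambda'}\otimes v$. This vector satisfies the defining relations of $V$. The two finite-dimensional modules are therefore quotients of each other.
\end{proof}

\section{Freeness of global Weyl modules}

\subsection{}\label{descent}
It remains to prove Theorem \ref{freeness}. We first show, for arbitrary $\lie p$, that freeness descends from $\bc$ to $\bz$.

\begin{lem}
If $W(\lambda)$ is free over $\ba_\lambda$, then $W_\bz(\lambda)$ is free over $\ba_{\lambda,\bz}$, with basis $\{b(\boc)w_\lambda:\boc\in\cB_0(\lambda)\}$.
\end{lem}

\begin{proof}
By Proposition \ref{basisprop}, these homogeneous elements span $W_\bz(\lambda)/W_\bz(\lambda)\Lambda_+$ over $\bz$. By induction on the grade they generate $W_\bz(\lambda)$ over $\ba_{\lambda,\bz}$, and hence they generate $W(\lambda)$ over $\ba_\lambda$. Their number is $\dim W(\lambda,\bi_{\lambda,0})$, which is the rank of $W(\lambda)$. So they are linearly independent over $\ba_\lambda$, and in particular over its subring $\ba_{\lambda,\bz}$.
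\end{proof}

\subsection{}
We prove Theorem \ref{freeness}(i). For any $\lie p$ and $\lambda\in P^+$, put
$$k_i(\lambda)=\max\{k\in\bz_+:\lambda-k\omega_i\in P^+\}.$$
Suppose that $\lie p$ is special. The $\alpha_j$ are then proportional to the simple roots of $\Phi$, and after renumbering we have $\omega_i(\alpha_j^\vee)=0$ for $i\ne j$. Proposition \ref{explicit}(i) gives
$$\ba_{\lambda,\bz}=\bz[e_{i,k}:1\le i\le n,\ 1\le k\le k_i(\lambda)].$$
The module $W(\lambda)$ is free over $\ba_\lambda$. This is \cite{CP01,CL06,FoL07,N12} in the untwisted case, \cite[Theorem D]{Ch19} for the special non-hyperspecial subalgebra of type $A_{2n}^{(2)}$, and \cite[Theorems 4 and 11]{CIK} in the other twisted cases. By Lemma \ref{descent}, $W_\bz(\lambda)$ is free of the same rank. This rank is then the dimension of every local Weyl module over every field. In the hyperspecial case it is given by \eqref{cik}.

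\begin{rem}
In the hyperspecial case, $W(\lambda,\bi_{\lambda,0})$ is the level one Demazure module $D(-\lambda)$ by \cite[Theorem 2]{CIK}. Proposition \ref{basisprop} identifies $W_\bz(\lambda,\bi_{\lambda,0})$ with the lattice in $D(-\lambda)$ generated by an extremal vector. So that theorem also holds over $\bz$.
\end{rem}

\subsection{}\label{obstruction}
For the converse we use the following obstruction, which applies to every weight.

\begin{prop}
If $\dim W(\lambda,\bi)$ does not depend on $\bi$, then $\lambda-\sum_ik_i(\lambda)\omega_i\in P^+$.
\end{prop}

\begin{proof}
Each weight space of $W(\lambda)$ is a finitely generated graded $\ba_\lambda$-module. By the graded Nakayama lemma, $\dim W(\lambda,\bi)_\mu\le\dim W(\lambda,\bi_{\lambda,0})_\mu$ for all $\mu$. The hypothesis therefore implies that all the $W(\lambda,\bi)$ have the same character $\chi\in\bc[P]$. Taking $\mu_{\bpi}=k_i(\lambda)\omega_i$ in Proposition \ref{factor}, we see that $\chi_i^{k_i(\lambda)}$ divides $\chi$ for each $i$.

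Let $P_\Phi=\bigoplus_i\bz\omega_i$, a subgroup of finite index in $P$. As $\chi_i$ is invariant with highest term $e^{\omega_i}$, the ring $\bc[P_\Phi]^{W_\Phi}$ is the polynomial ring in $\chi_1,\dots,\chi_n$, and $\bc[P]$ is finite over it. Hence, for $i\neq l$, the common zeros of $\chi_i$ and $\chi_l$ have codimension at least two in $\operatorname{Spec}\bc[P]$. The $\chi_i$ are thus pairwise coprime in the factorial ring $\bc[P]$, and
$$\phi=\chi\Big/\prod_i\chi_i^{k_i(\lambda)}\in\bc[P].$$
The element $\phi$ is $W$-invariant. Among its exponents, the one on which $\xi$ is largest is $\lambda-\sum_ik_i(\lambda)\omega_i$. Since $\xi(\alpha_j)>0$ for all $j$, this exponent is dominant.
\end{proof}

\subsection{}
We prove Theorem \ref{freeness}(ii). Suppose that $\lambda(\alpha_j^\vee)\ge36$ for all $j$, so that $k_i(\lambda)\ge6$ for all $i$, and that $\dim W(\lambda,\bi)$ does not depend on $\bi$. We must show that $\lie p$ is special.

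Fix $i$. By the maximality of $k_i(\lambda)$, there is a $j$ with $(\lambda-k_i(\lambda)\omega_i)(\alpha_j^\vee)<\omega_i(\alpha_j^\vee)\le6$. Proposition \ref{obstruction} then gives
$$\sum_{l\ne i}k_l(\lambda)\,\omega_l(\alpha_j^\vee)<6.$$
This forces $\omega_l(\alpha_j^\vee)=0$ for all $l\ne i$, so $\alpha_j$ is proportional to the $i$-th simple root of $\Phi$. Hence $W$ contains every simple reflection of $W_\Phi$, and $\lie p$ is special. This completes the proof of Theorem \ref{freeness}.

\begin{rem}
The bound $36$ is chosen only for uniformity. For instance, in type $A_4^{(2)}$ let $\lie g$ have simple roots $2\epsilon_1$ and $\epsilon_2$, and let $\lambda=\omega_2$. Then $\ba_\lambda=\bc[e_{1,1},e_{2,1}]/(e_{1,1}e_{2,1})$. Away from the origin, the local Weyl modules have dimension $10$ on one axis and dimension $5\dim W(\epsilon_2,\bi_{\epsilon_2,0})\ge15$ on the other.
\end{rem}

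\end{document}
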